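\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Fractional Ornstein--Uhlenbeck equation and resolvents]{The fractional Ornstein--Uhlenbeck equation, \\ resolvents and concentration comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<s<1$, let $\Omega\subset\R^n$ be an open set of Gaussian measure less than one, and let $u$ solve
$$\begin{cases}
(-\Delta+x\cdot\nabla)^su=f,&\hbox{in}~\Omega,\\
u=0,&\hbox{on}~\partial\Omega.
\end{cases}$$
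Feo, Stinga and Volzone proved that $u$ is less concentrated than the solution of the symmetrized problem in a half-space. We give a short proof of their theorem, starting from the Gaussian isoperimetric inequality. It uses no extension problem, coarea formula, elliptic regularity or differentiation of integrals over level sets.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the Gaussian symmetrization theorem for fractional powers of the Ornstein--Uhlenbeck (OU) operator $\cL=-\Delta+x\cdot\nabla$. The theorem concerns the problem
\begin{equation}\label{P}
\begin{cases}
\cL^su=f,&\hbox{in}~\Omega,\\
u=0,&\hbox{on}~\partial\Omega,
\end{cases}\qquad 0<s<1.
\end{equation}
Here $\Omega\subset\R^n$ is any nonempty open set with Gaussian measure $\gamma(\Omega)<1$, the datum $f\in L^2(\Omega,\gamma)$ may change sign, and $\cL^s$ is the spectral power of the Dirichlet operator.

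Comparison with a symmetrized problem is a standard source of sharp estimates, the model being Talenti's theorem \cite{Ta}. For parabolic equations, and when a zero order term is retained, one compares integrals of rearrangements rather than their values \cite{ALT,Va}. Gaussian versions, in which half-spaces replace balls, are given in \cite{BBMP} for the elliptic equation, in \cite{Ch} for the parabolic one and in \cite{DFP} for equations with absorption. In the fractional setting, Di Blasio and Volzone \cite{DV} treated the spectral Laplacian by symmetrizing its extension problem. Ferone and Volzone \cite{FV} later found a direct method for a different operator, the integral fractional Laplacian.

Feo, Stinga and Volzone compared \eqref{P} with
\begin{equation}\label{Pstar}
\begin{cases}
\cL^s\psi=f^\star,&\hbox{in}~\Omega^\star,\\
\psi=0,&\hbox{on}~\partial\Omega^\star,
\end{cases}
\end{equation}
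where $\Omega^\star$ is a half-space with $\gamma(\Omega^\star)=\gamma(\Omega)$ and $f^\star$ is the Gaussian rearrangement of $f$. Their main result \cite[Theorem~3.1]{FSV} says that $u$ is less concentrated than $\psi$. They lift both problems to cylinders by means of \cite{ST}, establish a second order differentiation formula for integrals over moving level sets, justify its use through analyticity, and conclude with a maximum principle for a degenerate equation in two variables. One could instead integrate in time the parabolic comparison of \cite{Ch}. This only transfers the work to the parabolic theorem, which needs its own level set analysis and a formula for the time derivative of a rearrangement.

Our argument is based on the fact that $\cL^{-s}$ is a positive superposition of the resolvents $(\lambda+\cL)^{-1}$ \cite{Ba}. It is therefore enough to compare the solution $u$ of $\cL u+\lambda u=f$ with its half-space counterpart $v$. We test the equation with $u$ truncated between the heights $u^\star(a)$ and $u^\star(b)$. The P\'olya--Szeg\H{o} inequality then shows that $u^\star-v$ is nonincreasing wherever the desired comparison fails, and this is impossible by one-variable calculus.

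Several of these ingredients have a history. Concentration estimates for resolvents are of a well known type \cite{ALT,DFP,Va}. Deriving comparison theorems from the P\'olya--Szeg\H{o} inequality is an idea of Lions \cite{Li}; see also \cite{BCFM}. The closest argument we know is that of Muratori and Volzone \cite{MV} for local equations on model manifolds. They apply that inequality to truncations, let the two heights merge, and then deal separately with the flat zones of the rearrangement. Indexing the truncation by the \emph{positions} $a,b$ removes these last two steps, and the distribution function is never differentiated. The Gaussian P\'olya--Szeg\H{o} inequality itself is due to Ehrhard \cite{Eh}. We include a brief proof, so that isoperimetry, which is also assumed in \cite{FSV}, is our only geometric input. That proof uses the classical smoothing property of rearrangements, whose relation to P\'olya--Szeg\H{o} inequalities is studied in \cite{BGGK}.

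Section \ref{S2} fixes the setting and proves the estimate for resolvents. The main result, Theorem \ref{main}, follows in Section \ref{S3}. In Section \ref{S4} we also recover the comparison of the extensions obtained in \cite{FSV}.

\section{Preliminaries, functional setting, and the resolvent comparison}\label{S2}

All functions are real valued and are extended by zero outside their domains. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\R^n,\gamma)$. Any dimension $n\geq1$ is allowed.

\subsection{Gaussian measure and isoperimetry}

Let $d\gamma=(2\pi)^{-n/2}e^{-|x|^2/2}\,dx$. For $t\in\R$ put
$$H_t=\{x\in\R^n:x_1>t\},\qquad \phi(t)=\frac{e^{-t^2/2}}{\sqrt{2\pi}},\qquad \Phi(t)=\gamma(H_t)=\int_t^\infty\phi(\sigma)\,d\sigma.$$
Thus $\Omega^\star=H_\omega$, where $\omega\in\R$ is determined by $\Phi(\omega)=\gamma(\Omega)$.

For a Borel set $A$ and $h>0$, let $A_h=\{x:\operatorname{dist}(x,A)<h\}$. The Gaussian isoperimetric inequality \cite{Bo,SuT} states that $\gamma(A)=\Phi(c)$ implies $\gamma(A_h)\geq\Phi(c-h)$. Since $\Phi$ is strictly decreasing, it follows that
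\begin{equation}\label{iso}
\gamma(A)>\Phi(t+h)\quad\Longrightarrow\quad\gamma(A_h)>\Phi(t).
\end{equation}

\subsection{The fractional OU equation and the resolvent}

Let $H_0^1(\Omega,\gamma)$ be the closure of $C_c^\infty(\Omega)$ in the norm $(\|u\|^2+\|\nabla u\|^2)^{1/2}$. The form $\langle\nabla u,\nabla\zeta\rangle$ on this space defines the self-adjoint Dirichlet operator $\cL_\Omega$. The embedding into $L^2(\Omega,\gamma)$ is compact, by expansion in Hermite polynomials. Hence $\cL_\Omega$ has an orthonormal basis of eigenfunctions $e_k$, with eigenvalues $\mu_1\leq\mu_2\leq\cdots$. Moreover $\mu_1>0$, because a constant that vanishes a.e.\ on $\R^n\setminus\Omega$ is zero. The weak solution to \eqref{P} is
$$u=\cL_\Omega^{-s}f=\sum_{k\geq1}\mu_k^{-s}\langle f,e_k\rangle e_k.$$

\begin{remark}
In \cite{FSV} this function is introduced as the trace $w(\cdot,0)$ of the solution to the extension problem. That solution minimizes
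$$\int_0^\infty y^{1-2s}\big(\|\partial_yw\|^2+\|\nabla_xw\|^2\big)\,dy-2\kappa_s\langle f,w(\cdot,0)\rangle$$
among functions with $w(\cdot,y)\in H_0^1(\Omega,\gamma)$, where $\kappa_s>0$ is a normalizing constant. The functional decouples in the basis $e_k$, and rescaling $y$ shows that the $k$th coefficient of the minimizer is $\mu_k^{-s}\langle f,e_k\rangle W(\sqrt{\mu_k}\,y)$, with $W$ depending only on $s$. So the two definitions agree up to the normalization $W(0)$, which multiplies $u$ and $\psi$ alike.
\end{remark}

For $\lambda>0$ set $\cE_\lambda(u,\zeta)=\langle\nabla u,\nabla\zeta\rangle+\lambda\langle u,\zeta\rangle$. Then $(\lambda+\cL_\Omega)^{-1}f$ is the unique $u\in H_0^1(\Omega,\gamma)$ such that
$$\cE_\lambda(u,\zeta)=\langle f,\zeta\rangle,\quad\hbox{for all}~\zeta\in H_0^1(\Omega,\gamma).$$
It is also the unique minimizer of $\cE_\lambda(\zeta,\zeta)-2\langle f,\zeta\rangle$ in that space. Euler's integral $\int_0^\infty(\lambda+\mu)^{-1}\lambda^{-s}\,d\lambda=\pi\mu^{-s}/\sin(\pi s)$, applied to each eigenvalue, gives Balakrishnan's formula
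\begin{equation}\label{bal}
\cL_\Omega^{-s}f=\int_0^\infty(\lambda+\cL_\Omega)^{-1}f\,d\nu(\lambda),\qquad d\nu(\lambda)=\frac{\sin(\pi s)}{\pi}\,\frac{d\lambda}{\lambda^{s}}.
\end{equation}
The integral converges absolutely in $L^2$, since the integrand has norm at most $\|f\|/(\lambda+\mu_1)$.

\subsection{Gaussian rearrangements}

For $u\in L^2(\R^n,\gamma)$ define
$$u^\circledast(r)=\inf\{\tau\geq0:\gamma(\{|u|>\tau\})\leq r\},\qquad u^\star(x)=u^\circledast(\Phi(x_1)).$$
We regard functions of $x_1$ alone as functions on $\R$. Then $u^\star$ is nonnegative and nondecreasing, and for $\tau\geq0$,
\begin{equation}\label{level}
u^\star(t)>\tau\quad\Longleftrightarrow\quad\gamma(\{|u|>\tau\})>\Phi(t).
\end{equation}
In particular, if $u$ vanishes outside $\Omega$ then $u^\star=0$ on $(-\infty,\omega]$.

We use the following elementary facts, see \cite[Chapter~2]{BS}. The functions $|u|$ and $u^\star$ have the same distribution under $\gamma$. Rearrangement preserves the order of nonnegative functions, and $T(|u|)^\star=T(u^\star)$ for continuous nondecreasing $T\geq0$. The Hardy--Littlewood inequality $\langle u,v\rangle\leq\langle u^\star,v^\star\rangle$ holds, and on expanding the squares it gives
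\begin{equation}\label{contr}
\|u^\star-v^\star\|\leq\|u-v\|.
\end{equation}
Finally, for $0\leq r\leq1$,
\begin{equation}\label{N}
N_r(u):=\int_0^ru^\circledast(\sigma)\,d\sigma=\sup_{\gamma(E)=r}\int_E|u|\,d\gamma,
\end{equation}
so $N_r$ is a continuous seminorm on $L^2(\R^n,\gamma)$. Note that $N_{\Phi(t)}(u)=\int_{H_t}u^\star\,d\gamma$.

We write $f\prec g$, and call $f$ \emph{less concentrated} than $g$, if $N_r(f)\leq N_r(g)$ for all $r$. Since $\zeta^\star=\int_0^\infty\chi_{\{\zeta^\star>\tau\}}\,d\tau$ is a superposition of indicators of half-spaces, for every $\zeta\in L^2(\R^n,\gamma)$ we have
\begin{equation}\label{HL}
f\prec g=g^\star\quad\Longrightarrow\quad\langle f,\zeta\rangle\leq\langle f^\star,\zeta^\star\rangle\leq\langle g,\zeta^\star\rangle.
\end{equation}

\begin{lemma}[Ehrhard's P\'olya--Szeg\H{o} inequality]\label{PS}
If $u\in H_0^1(\Omega,\gamma)$, then $u^\star\in H_0^1(\Omega^\star,\gamma)$ and $\|\nabla u^\star\|\leq\|\nabla u\|$.
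\end{lemma}

\begin{proof}
Suppose first that $u\in C_c^\infty(\Omega)$, and let $u_h(x)=\sup_{|y-x|<h}|u(y)|$. Since $\{u_h>\tau\}=\{|u|>\tau\}_h$, it follows from \eqref{iso} and \eqref{level} that $u^\star(t+h)>\tau$ implies $(u_h)^\star(t)>\tau$. Hence
\begin{equation}\label{shift}
0\leq u^\star(\cdot+h)-u^\star\leq(u_h)^\star-u^\star.
\end{equation}
As $u_h\leq|u|+h\max|\nabla u|$, the right-hand side is at most $h\max|\nabla u|$. So $u^\star$ is a bounded Lipschitz function vanishing on $(-\infty,\omega]$, and therefore belongs to $H_0^1(\Omega^\star,\gamma)$. Taylor's formula gives $0\leq u_h-|u|\leq h|\nabla u|+Ch^2$, with $C=C(u)$. By \eqref{shift} and \eqref{contr},
$$\|u^\star(\cdot+h)-u^\star\|\leq\|(u_h)^\star-u^\star\|\leq\big\|u_h-|u|\big\|\leq h\|\nabla u\|+Ch^2.$$
Dividing by $h$ and letting $h\to0$ proves the inequality, by dominated convergence.

In general, take $u_j\in C_c^\infty(\Omega)$ converging to $u$ in $H_0^1(\Omega,\gamma)$. The functions $u_j^\star$ are bounded in $H_0^1(\Omega^\star,\gamma)$ and converge to $u^\star$ in $L^2$, by \eqref{contr}. Thus they converge weakly in $H_0^1(\Omega^\star,\gamma)$, and the claim follows by lower semicontinuity.
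\end{proof}

In particular, for $u\in H_0^1(\Omega,\gamma)$ the function $u^\star$ lies in $H^1_{\mathrm{loc}}(\R)$. It is thus locally absolutely continuous, with $u^\star(\omega)=0$.

\subsection{The resolvent comparison}

\begin{proposition}[Comparison of resolvents]\label{res}
Let $\lambda>0$, and let $f\in L^2(\Omega,\gamma)$ and $g\in L^2(\Omega^\star,\gamma)$ satisfy $f\prec g=g^\star$. Set
$$u=(\lambda+\cL_\Omega)^{-1}f,\qquad v=(\lambda+\cL_{\Omega^\star})^{-1}g.$$
Then $u\prec v=v^\star$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The function $v$ is rearranged.}
By Lemma \ref{PS} and the Hardy--Littlewood inequality, replacing $v$ by $v^\star$ does not increase $\cE_\lambda(v,v)-2\langle g,v\rangle$. The minimizer is unique, so $v=v^\star$.

Now put
$$U=u^\star,\qquad D=U-v,\qquad Z(t)=\int_{H_t}D\,d\gamma=N_{\Phi(t)}(u)-N_{\Phi(t)}(v).$$
The functions $U$ and $v$ are nondecreasing, locally absolutely continuous, and zero on $(-\infty,\omega]$. Hence $Z$ is $C^1$, with $Z'=-D\phi$ and $Z(+\infty)=0$. We must prove that $Z\leq0$ on $[\omega,\infty)$.

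\smallskip
\noindent\textbf{Step 2. $D'\leq0$ a.e.\ where $Z>0$.}
Fix $\omega<a<b<\infty$ and let
$$T(\tau)=\min\big\{(\tau-U(a))_+,\,U(b)-U(a)\big\},\qquad\zeta=T(|u|)\operatorname{sign}u.$$
The function $T$ is piecewise linear with slopes $0$ and $1$, and $T(0)=0$. So $\zeta\in H_0^1(\Omega,\gamma)$ and $\nabla u\cdot\nabla\zeta=|\nabla\zeta|^2$ a.e. Moreover,
\begin{equation}\label{zeta}
\zeta^\star=T(U)=\int_a^bU'(t)\,\chi_{H_t}\,dt,\qquad(\zeta^\star)'=U'\chi_{(a,b)}.
\end{equation}
Lemma \ref{PS}, applied to $\zeta$, gives $\zeta^\star\in H_0^1(\Omega^\star,\gamma)$ and
$$\langle\nabla U,\nabla\zeta^\star\rangle=\|\nabla\zeta^\star\|^2\leq\|\nabla\zeta\|^2=\langle\nabla u,\nabla\zeta\rangle.$$
Also $\langle U,\zeta^\star\rangle=\langle u,\zeta\rangle$, because $UT(U)$ and $|u|T(|u|)$ have the same distribution. Using the two equations and \eqref{HL}, we obtain
$$\cE_\lambda(U,\zeta^\star)\leq\cE_\lambda(u,\zeta)=\langle f,\zeta\rangle\leq\langle g,\zeta^\star\rangle=\cE_\lambda(v,\zeta^\star).$$
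By \eqref{zeta} and Fubini's theorem, this says that
$$\cE_\lambda(D,\zeta^\star)=\int_a^bU'\,(\phi D'+\lambda Z)\,dt\leq0.$$
Since $a$ and $b$ are arbitrary, $U'(\phi D'+\lambda Z)\leq0$ a.e.\ in $(\omega,\infty)$. At a point where $Z>0$ and $D'>0$ both factors would be positive, as $U'=D'+v'\geq D'$. This proves the claim.

\smallskip
\noindent\textbf{Step 3. Conclusion.}
Suppose that $Z$ takes a positive value on $[\omega,\infty)$. Then it attains a positive maximum at some $t_0\geq\omega$. We have $D(t_0)=0$, either because $t_0=\omega$ or because $Z'(t_0)=0$. Let $t_1\in(t_0,+\infty]$ be the first zero of $Z$ after $t_0$. By Step 2, $D\leq D(t_0)=0$ on $(t_0,t_1)$. Therefore
$$Z(t_0)=\int_{t_0}^{t_1}D\phi\,dt\leq0,$$
a contradiction.
\end{proof}

\section{The comparison result}\label{S3}

It remains to integrate Proposition \ref{res} in $\lambda$.

\begin{theorem}[Feo--Stinga--Volzone]\label{main}
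Let $0<s<1$, let $\Omega\subset\R^n$ be open with $\gamma(\Omega)<1$, and let $f\in L^2(\Omega,\gamma)$. The weak solutions $u$ of \eqref{P} and $\psi$ of \eqref{Pstar} satisfy
$$\int_0^ru^\circledast(\sigma)\,d\sigma\leq\int_0^r\psi^\circledast(\sigma)\,d\sigma,\quad\hbox{for all}~0\leq r\leq\gamma(\Omega).$$
\end{theorem}

\begin{proof}
Let $u_\lambda=(\lambda+\cL_\Omega)^{-1}f$ and $v_\lambda=(\lambda+\cL_{\Omega^\star})^{-1}f^\star$. Proposition \ref{res} with $g=f^\star$ gives $u_\lambda\prec v_\lambda=v_\lambda^\star$. The case $r=0$ is trivial, so write $r=\Phi(t)$. We use \eqref{bal} in $\Omega$ and in $\Omega^\star$, together with the fact that $N_r$ is a continuous seminorm:
\begin{equation}\label{chain}
N_r(u)\leq\int_0^\infty N_r(u_\lambda)\,d\nu(\lambda)
\leq\int_0^\infty\!\!\int_{H_t}v_\lambda\,d\gamma\,d\nu(\lambda)
=\int_{H_t}\psi\,d\gamma\leq N_r(\psi).
\end{equation}
The last inequality follows from \eqref{N}.
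\end{proof}

\section{Estimates for the extension problem}\label{S4}

The argument of \cite{FSV} also compares the extensions of $u$ and $\psi$ at each height $y\geq0$. By \cite[Theorem~1.1]{ST}, the extension of $u$ is
\begin{equation}\label{ext}
w(\cdot,y)=\frac1{\Gamma(s)}\int_0^\infty e^{-y^2/(4t)}\,e^{-t\cL_\Omega}f\,\frac{dt}{t^{1-s}}.
\end{equation}
The extension $\overline w$ of $\psi$ is given by the same formula with $\Omega^\star$ and $f^\star$. Although we did not need this comparison, it follows from Proposition \ref{res} by the usual implicit time discretization, as in \cite{Va}.

\begin{corollary}[Comparison of semigroups and extensions]
Under the assumptions of Theorem \ref{main}, we have $e^{-t\cL_\Omega}f\prec e^{-t\cL_{\Omega^\star}}f^\star$ for all $t>0$, and $w(\cdot,y)\prec\overline w(\cdot,y)$ for all $y\geq0$.
\end{corollary}

\begin{proof}
Applying Proposition \ref{res} $k$ times with $\lambda=k/t$, we find that
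$$\big(I+\tfrac tk\cL_\Omega\big)^{-k}f\prec\big(I+\tfrac tk\cL_{\Omega^\star}\big)^{-k}f^\star,$$
and that the right-hand side equals its own rearrangement. By the eigenfunction expansion, the two sides converge in $L^2$ to $e^{-t\cL_\Omega}f$ and $e^{-t\cL_{\Omega^\star}}f^\star$ as $k\to\infty$. Both properties pass to the limit, by \eqref{contr}. The integrals defining $w$ and $\overline w$ have the same positive weight, and they converge absolutely in $L^2$ because both first eigenvalues are positive. Hence the computation \eqref{chain} applies with \eqref{ext} in place of \eqref{bal}.
\end{proof}

\end{document}
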